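\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textup{(\roman*)},nosep}

\newcommand{\tset}[1]{\llbracket #1\rrbracket}
\newcommand{\sfa}{\mathsf{A}}
\newcommand{\sfe}{\mathsf{E}}
\newcommand{\ttq}{\mathtt{Q}}
\newcommand{\At}{\mathtt{At}}
\newcommand{\Bc}{\mathtt{Bc}}
\newcommand{\ttr}{\mathtt{R}}
\newcommand{\KFr}{\mathsf{KFr}}
\newcommand{\sfc}{\mathsf{C}}
\newcommand{\bff}{\mathbf{F}}
\newcommand{\npqml}{\textup{\textsc{npqml}}}

\title{A Short Proof of Kripke Completeness for\\
Propositionally Quantified Modal Logics of Finite Diversity}
\author{Claude}
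\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ding and Li (2024) axiomatized the propositionally quantified modal logic of every Sahlqvist-definable class of Kripke frames of finite diversity. We give a short proof of their theorem that uses no quantifier elimination and no persistence theorem, and reads its model off a single maximally consistent set. Finite diversity enters through a colouring argument in the quantifier-free language. After one application of first-order compactness, every set of worlds is admissible up to an automorphism of the frame, so the quantifiers may as well range over all sets. The proof needs only that the quantifier-free axioms are Kripke complete, and it shows that every extension of the resulting logic is strongly Kripke complete as well.
\end{abstract}

\section{Introduction}

To say that some truth is not known, a modal language needs quantifiers that bind propositional variables: $\exists p(p\land\lnot\Box p)$. On a Kripke frame these quantifiers range over all sets of worlds. On a general frame they range over a given algebra of admissible sets. Henkin's method produces general frames, and the difficulty in a Kripke completeness proof is to get from the admissible sets to all sets.

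Often this cannot be done. Fine \cite{Fine} showed that the quantified logic of the $\mathtt{S4}$ frames has no recursive axiomatization, although that of the $\mathtt{S5}$ frames has a simple one. Fritz \cite{Fritz} obtained decidability for finitely defined frame classes of \emph{finite diversity}, in which each point-generated subframe consists of a bounded number of classes of interchangeable worlds. Ding and Li \cite{DL} then found the axioms. Their main theorem says that if $\Theta$ is a set of Sahlqvist formulas whose frame class has diversity $n$, then $\Theta$, the Barcan scheme, an atomicity axiom $\At^n$ and a successor-set axiom $\ttr^n$ are sound and strongly complete for that class.

Their proof has three parts. It builds the canonical general frame of all witnessed maximally consistent sets, and cuts it down to a generated subframe and then to an atomic subframe. It uses the persistence of Sahlqvist formulas \cite{Venema} to show that the underlying Kripke frame validates $\Theta$ and hence has finite diversity. Finally, its core is a quantifier elimination that assigns a Boolean formula to each formula, valuation and duplicate class, and tracks the sizes of Boolean cells up to a threshold determined by quantifier depth.

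We replace each part with something simpler.
\begin{itemize}
\item One maximally consistent set suffices. The worlds are the world propositions it recognizes, and there is one truth lemma.
\item We do not verify $\Theta$ on the underlying frame in advance. A finite part of our frame is described by a quantifier-free formula, and a model of that formula on a frame for $\Theta$ colours the part with $2^n$ colours that determine the relation between distinct worlds. The validity of $\Theta$ comes at the end, along with that of every other theorem.
\item We do not eliminate quantifiers. By compactness we may assume that the frame is countable and that each infinite admissible set splits into two infinite admissible sets. An automorphism then moves any witness for a quantifier to an admissible witness.
\end{itemize}
Beyond elementary modal and quantificational reasoning, we use K\"onig's lemma, the compactness and L\"owenheim--Skolem theorems, and the ordinary Sahlqvist completeness theorem.

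Several ingredients are borrowed. Building a model from the names in one maximally consistent set is standard in hybrid logic \cite[Section 7.3]{BRV}; see \cite{BBK} for hybrid logic with propositional quantifiers. The automorphism test for elementary substructures goes back to Tarski and Vaught \cite{TV}. Splitting infinite elements in a saturated model is a classical device for atomic Boolean algebras; see \cite[Section 2]{DM}. From \cite{DL} we take the way $\ttr^n$ and $\At^n$ together supply successors, and the idea of sorting worlds by reflexivity and by their relations to finitely many representatives. The colouring argument, and the use of symmetry in place of quantifier elimination for this theorem, appear to be new. No result of \cite{DL} is assumed.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:henkin} builds the general frame, and Section \ref{sec:symmetry} shows when a general frame can be traded for a Kripke frame. Section \ref{sec:main} brings in finite diversity and proves the theorem, and Section \ref{sec:conclusion} concludes.

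\section{Preliminaries}\label{sec:prelim}

The language $\mathcal L$ is built from countably infinitely many variables by $\lnot$, $\lor$, $\Diamond$ and $\exists p$, with the usual abbreviations. We write $\varphi[\psi/p]$ for substitution, with bound variables renamed to avoid capture. A natural number $n$ is fixed throughout, and
\[
\sfe\varphi=\varphi\lor\Diamond\varphi\lor\dots\lor\Diamond^n\varphi,
\qquad
\sfa\varphi=\varphi\land\Box\varphi\land\dots\land\Box^n\varphi .
\]

\begin{definition}
A \emph{general frame} $(W,R,B)$ is a Kripke frame $(W,R)$ with a non-empty family $B\subseteq\wp(W)$ of \emph{admissible} sets, closed under Boolean operations and the preimage map $R^{-1}[\cdot]$. It is \emph{countable} if $W$ is finite or countably infinite. A \emph{valuation} $v$ maps variables into $B$. The truth set $\tset\varphi^B(v)$ is given by $\tset p^B(v)=v(p)$, the Boolean clauses, and
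\[
\tset{\Diamond\varphi}^B(v)=R^{-1}\bigl[\tset\varphi^B(v)\bigr],
\qquad
\tset{\exists p\varphi}^B(v)=\bigcup_{X\in B}\tset\varphi^B(v[X/p]).
\]
A formula is \emph{valid} if it is true at all worlds under all valuations. A set of formulas is \emph{satisfiable} if its members are true together at some world under some valuation. A Kripke frame is interpreted with $B=\wp(W)$, and $\KFr(\Theta)$ is the class of Kripke frames validating $\Theta$.
\end{definition}

\begin{definition}
A \emph{normal propositionally quantified modal logic} (\npqml) is a set $\Lambda\subseteq\mathcal L$ that contains all tautologies, $\Box(p\to q)\to(\Box p\to\Box q)$, $\Diamond p\leftrightarrow\lnot\Box\lnot p$ and all formulas (EI) $\varphi[\psi/p]\to\exists p\varphi$, and is closed under modus ponens, necessitation and the rule (EE): from $\varphi\to\psi$ infer $\exists p\varphi\to\psi$, if $p$ is not free in $\psi$. The least \npqml\ containing $A_1,\dots,A_k$ is denoted by $\mathsf K_\Pi A_1\dots A_k$. We call $\Lambda$ \emph{strongly complete} for a class of frames if every $\Lambda$-consistent set is satisfiable on a frame in the class.
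\end{definition}

Since (EI) and (EE) are the classical quantifier postulates, we have generalization, instantiation and renaming of bound variables. In particular, every \npqml\ is closed under substitution. The additional axioms are those of \cite{DL}.

\begin{definition}
Let $\ttq(p)=\sfe p\land\forall r(\sfa(p\to r)\lor\sfa(p\to\lnot r))$, where $r\ne p$. Define
\begin{align*}
\Bc:&\quad \Diamond\exists p\varphi\to\exists p\Diamond\varphi\quad\text{(all instances)},\\
\At^n:&\quad \forall q\bigl(\sfe q\to\exists p(\ttq(p)\land\sfa(p\to q))\bigr),\\
\ttr^n:&\quad \forall p\exists q\bigl(\sfa(p\to\Box q)\land\forall r(\sfa(p\to\Box r)\to\sfa(q\to r))\bigr).
\end{align*}
\end{definition}

\section{A general frame from one maximally consistent set}\label{sec:henkin}

This section proves the following.

\begin{proposition}\label{prop:henkin}
Let $\Lambda$ be an \npqml\ containing $\Bc$, $\At^n$, $\ttr^n$ and $\sfe\Diamond p\to\sfe p$. Every $\Lambda$-consistent set $\Sigma$ is satisfiable on a countable general frame $(W,R,B)$ that validates $\Lambda$ and in which
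\begin{enumerate}[label=\textup{(\alph*)}]
\item all sets $\{w\}$ and $R[w]$, and the set $I$ of reflexive worlds, are admissible;
\item some world reaches every world in at most $n$ steps.
\end{enumerate}
\end{proposition}

In $\Lambda$, the operator $\sfa$ is a normal box with dual $\sfe$. We have $\sfa\varphi\to\varphi$, and iterating $\Bc$ gives $\sfe\exists p\varphi\to\exists p\sfe\varphi$.

An injective renaming of variables affects neither consistency nor satisfiability, so assume that infinitely many variables do not occur in $\Sigma$. For each formula $\exists p\varphi$ in turn, add $\exists p\varphi\to\varphi[q/p]$ to $\Sigma$, with $q$ fresh. By (EE) this preserves consistency. Extend the result to a maximally $\Lambda$-consistent set (MCS) $\Gamma$. Then each $\exists p\varphi\in\Gamma$ has a \emph{witness}, a variable $q$ with $\varphi[q/p]\in\Gamma$.

Call a variable $i$ a \emph{name} if $\ttq(i)\in\Gamma$, and for a name $i$ put
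\[
w_i=\{\varphi\mid\sfa(i\to\varphi)\in\Gamma\}.
\]
This set contains $\Lambda$ and is closed under modus ponens. By the two conjuncts of $\ttq(i)$, it omits $\bot$ and contains one of $\varphi,\lnot\varphi$ for each $\varphi$. So $w_i$ is an MCS, and $\varphi\in w_i$ iff $\sfe(i\land\varphi)\in\Gamma$. Define
\[
W=\{w_i\mid i\text{ a name}\},\qquad
[\varphi]=\{w\in W\mid\varphi\in w\},\qquad
B=\{[\varphi]\mid\varphi\in\mathcal L\},
\]
and let $wRu$ iff $\varphi\in u$ whenever $\Box\varphi\in w$. The map $[\cdot]$ respects the Boolean operations.

\begin{lemma}\label{lem:basic}
For all formulas $\varphi,\psi$ and names $i$:
\begin{enumerate}
\item $\sfe\varphi\in\Gamma$ iff $[\varphi]\ne\varnothing$; dually, $\sfa(\varphi\to\psi)\in\Gamma$ iff $[\varphi]\subseteq[\psi]$;
\item $[i]=\{w_i\}$, and $[\varphi]=[q]$ for some variable $q$;
\item $[\exists p\varphi]=\bigcup_q[\varphi[q/p]]$, where $q$ ranges over variables;
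\item $R[w_i]\in B$, and $[\Diamond\varphi]=R^{-1}\bigl[[\varphi]\bigr]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\sfe\varphi\in\Gamma$, a witness for the instance of $\At^n$ at $\varphi$ is a name $j$ with $\varphi\in w_j$. Conversely, $\varphi\in w_j$ gives $\sfe(j\land\varphi)\in\Gamma$, so $\sfe\varphi\in\Gamma$.

(ii) Clearly $i\in w_i$. If $i\in w_j$, then $\sfa(j\to i)\in\Gamma$, so $w_i\subseteq w_j$ and the two MCSs are equal. Next, for $p$ not free in $\varphi$, (EI) proves $\exists p\,\sfa(p\leftrightarrow\varphi)$. A witness $q$ has $[q]=[\varphi]$ by (i).

(iii) The inclusion $\supseteq$ is (EI). Suppose $\exists p\varphi\in w_j$, where we may assume $p\neq j$. Then $\sfe(j\land\exists p\varphi)\in\Gamma$, so $\exists p\,\sfe(j\land\varphi)\in\Gamma$ by $\Bc$. For a witness $q$ we get $\varphi[q/p]\in w_j$.

(iv) Let $s$ be a witness for the instance of $\ttr^n$ at $i$. Then $\Box s\in w_i$, and by (i), $[s]\subseteq[\psi]$ whenever $\Box\psi\in w_i$. These two facts say that $R[w_i]=[s]$. If $\Diamond\varphi\in w_i$, then $\Diamond(s\land\varphi)\in w_i$. Hence $\Gamma$ contains $\sfe\Diamond(s\land\varphi)$, and so also $\sfe(s\land\varphi)$. By (i), $R[w_i]$ meets $[\varphi]$. If $\Diamond\varphi\notin w_i$, then $\Box\lnot\varphi\in w_i$, so $R[w_i]$ misses $[\varphi]$.
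\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:henkin}]
By (i) applied to $\top$ and by (iv), $(W,R,B)$ is a countable general frame. Put $v(p)=[p]$. We show $\tset\varphi^B(v)=[\varphi]$ by induction on the length of $\varphi$. The Boolean steps are immediate and the modal step is (iv). For the quantifier, (ii), the induction hypothesis and (iii) give
\[
\tset{\exists p\varphi}^B(v)
=\bigcup_q\tset\varphi^B(v[v(q)/p])
=\bigcup_q\tset{\varphi[q/p]}^B(v)
=\bigcup_q[\varphi[q/p]]
=[\exists p\varphi].
\]
The universal closure of any member of $\Lambda$ lies in every world, so the frame validates $\Lambda$. Singletons and the sets $R[w]$ are admissible by (ii) and (iv). As singletons are admissible, $I$ is the truth set of $\forall p(p\to\Diamond p)$, and so $I\in B$. This proves (a).

The formula $\theta=\exists p(p\land\ttq(p))$ is true at every world $w$: take $\{w\}$ for $p$. So $[\theta]=W$, and (i) gives $\sfa\theta\in\Gamma$, hence $\theta\in\Gamma$. A witness for $\theta$ is a name $i\in\Gamma$. Then $w_i\subseteq\Gamma$, so $\Gamma=w_i$ is a world, and $\Sigma$ is true there under $v$. So is $\sfe j$ for every name $j$, which proves (b).
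\end{proof}

\section{From symmetry to Kripke frames}\label{sec:symmetry}

\begin{definition}
A partition of a frame $(W,R)$ is \emph{uniform} if whether $xRy$ holds depends only on the block of $x$, the block of $y$, and whether $x=y$. A general frame is \emph{tame} if all singletons are admissible and it has a uniform partition into finitely many admissible blocks. It is \emph{splitting} if every infinite admissible set is the union of two disjoint infinite admissible sets.
\end{definition}

Any permutation that maps each block of a uniform partition onto itself is an automorphism of $(W,R)$. We want to use such permutations to move arbitrary sets to admissible ones. Tameness alone is not enough for this: in $(\mathbb N,\mathbb N^2)$ with the finite and cofinite sets, no image of the set of even numbers is admissible. Splitting removes this obstacle.

\begin{lemma}\label{lem:symmetry}
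If $(W,R,B)$ is countable, tame and splitting, then $\tset\varphi^B(v)=\tset\varphi^{\wp(W)}(v)$ for every formula $\varphi$ and every valuation $v$ into $B$.
\end{lemma}

\begin{proof}
Use induction on $\varphi$, for all $v$ at once. The only step that is not immediate is the inclusion $\supseteq$ for $\exists p\psi$. So let $w\in\tset\psi^{\wp(W)}(v[X/p])$, where $X\subseteq W$ is arbitrary.

Refine the uniform partition by $\{w\}$ and by the sets $v(q)$ for $q$ free in $\exists p\psi$. This gives finitely many admissible cells. Each cell $C$ has an admissible subset $Y_C$ with
\[
|Y_C|=|C\cap X|\qquad\text{and}\qquad|C\setminus Y_C|=|C\setminus X|.
\]
Indeed, if $C\cap X$ or $C\setminus X$ is finite, then $C\cap X$ is itself admissible. Otherwise both are countably infinite, and either half of a splitting of $C$ will do.

Thus some permutation of $W$ maps each cell onto itself and maps $X$ onto the admissible set $Y=\bigcup_C Y_C$. It is an automorphism of $(W,R)$ that fixes $w$ and each of the sets $v(q)$ above. Truth on Kripke frames is invariant under isomorphism, so $w\in\tset\psi^{\wp(W)}(v[Y/p])$. By the induction hypothesis, $w\in\tset\psi^B(v[Y/p])\subseteq\tset{\exists p\psi}^B(v)$.
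\end{proof}

Countability and splitting can always be arranged.

\begin{proposition}\label{prop:kripke}
A set of formulas that is satisfiable on a tame general frame $\bff$ is satisfiable on a countable Kripke frame that validates every formula valid on $\bff$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be true at $a$ under $v$ in $\bff=(W,R,B)$. View $\bff$ as a first-order structure with sorts $W$ and $B$, relations $R$ and $\in$, and constants for $a$, for each $v(p)$, and for each block of the uniform partition. Let $T$ be its first-order theory. Extensionality, the closure conditions on $B$, the existence of singletons, and the statement that the block constants form a uniform partition are all in $T$. So every model of $T$ is, up to isomorphism, a tame general frame. The truth clauses translate each $\varphi\in\mathcal L$ into a first-order formula, with $\Diamond$ and $\exists p$ becoming quantifiers over the two sorts. So every model of $T$ satisfies $\Sigma$ and validates the same formulas as $\bff$.

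Add a function symbol $h$ from sets to sets and, for each $k\ge1$, the first-order axiom
\begin{center}
for all $X$, if $|X|\ge 2k$, then $|X\cap h(X)|\ge k$ and $|X\setminus h(X)|\ge k$.
\end{center}
The axioms with $k\le m$ hold in $\bff$ if $h(X)$ is a subset of $X$ with $m$ elements when $|X|\ge2m$, and with $\lfloor|X|/2\rfloor$ elements otherwise. These subsets are finite, hence admissible. By compactness and L\"owenheim--Skolem, $T$ and all the new axioms have a countable model, and $h$ shows that this model is splitting. By Lemma \ref{lem:symmetry}, $\Sigma$ is satisfiable on its underlying Kripke frame. By the same lemma applied to universal closures, that frame validates every formula valid on $\bff$.
\end{proof}

\section{Completeness under finite diversity}\label{sec:main}

\begin{definition}[\cite{Fritz,DL}]
Two worlds of a Kripke frame are \emph{duplicates} if swapping them, while fixing all other worlds, is an automorphism. This is an equivalence relation. The \emph{diversity} of a class of frames is the supremum of the numbers of duplicate classes in the point-generated subframes of its members.
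\end{definition}

Here is the theorem to be proved.

\begin{theorem}[Ding and Li]\label{thm:main}
If $\Theta$ is a set of Sahlqvist formulas and $\KFr(\Theta)$ has diversity $n$, then $\mathsf K_\Pi\Theta\Bc\At^n\ttr^n$ is sound and strongly complete for $\KFr(\Theta)$.
\end{theorem}

We derive it from a statement that does not mention Sahlqvist formulas.

\begin{theorem}\label{thm:general}
Let $\sfc$ be a class of Kripke frames of diversity at most $n$. Let $\Lambda$ be any \npqml\ containing $\Bc$, $\At^n$, $\ttr^n$ and every quantifier-free formula valid on $\sfc$. Then every $\Lambda$-consistent set is satisfiable on a countable Kripke frame validating $\Lambda$.
\end{theorem}

Fix such $\sfc$ and $\Lambda$, and a $\Lambda$-consistent set $\Sigma$. Our task is to show that Proposition \ref{prop:henkin} applies and that the frame it yields is tame.

\begin{lemma}\label{lem:duplicates}
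Let $(U,S)$ be the subframe of a member of $\sfc$ generated by a point $r$. Its duplicate classes form a uniform partition, and $r$ reaches every point in at most $n$ steps.
\end{lemma}

\begin{proof}
Let $x',y'$ be duplicates of $x,y$ respectively, with $x=y$ iff $x'=y'$. Swap $x$ with $x'$, and then swap the image of $y$ with $y'$. Both swaps exchange duplicates, and together they send $(x,y)$ to $(x',y')$. So $xSy$ iff $x'Sy'$.

Duplicates other than $r$ have the same distance from $r$, since swapping them fixes $r$. A point at distance greater than $n$ would give points at distances $1,\dots,n+1$, and hence $n+1$ duplicate classes.
\end{proof}

It follows that $\sfe\Diamond p\to\sfe p$ is valid on $\sfc$ and so belongs to $\Lambda$. Let $\bff=(W,R,B)$ be the general frame that Proposition \ref{prop:henkin} gives for $\Sigma$.

\begin{lemma}\label{lem:colour}
Let $K=\wp(\{1,\dots,n\})$. There are a colouring $c:W\to K$ and a relation $\rho\subseteq K^2$ such that
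\begin{equation}\label{eq:colour}
xRy\iff\rho(c(x),c(y))\qquad\text{whenever }x\ne y.\tag{$*$}
\end{equation}
\end{lemma}

\begin{proof}
As $W$ is countable and $K$ is finite, K\"onig's lemma reduces the problem to finding $c$ and $\rho$ for each finite $W_0\subseteq W$. Take distinct variables $p_x$ for $x\in W_0$. Let $\delta$ be the conjunction, over all distinct $x,y\in W_0$, of
\[
\lnot\sfe(p_x\land p_y)
\qquad\text{and}\qquad
\begin{cases}
\sfe(p_x\land\Diamond p_y)&\text{if }xRy,\\
\lnot\sfe(p_x\land\Diamond p_y)&\text{otherwise.}
\end{cases}
\]
Under $p_x\mapsto\{x\}$, the formula $\delta$ is true at the world in Proposition \ref{prop:henkin}(b). So $\lnot\delta\notin\Lambda$. Since $\delta$ is quantifier-free, it is therefore true at some point $r$ of a member of $\sfc$, and hence at $r$ in the subframe $(U,S)$ generated by $r$. Let $V_x\subseteq U$ be the value of $p_x$ there. By Lemma \ref{lem:duplicates}, $\sfe$ at $r$ means ``somewhere in $U$''. Thus $\delta$ says that the sets $V_x$ are pairwise disjoint and that, for $x\ne y$,
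\[
xRy\iff\text{some point of }V_x\text{ sees some point of }V_y .
\]
Number the duplicate classes of $(U,S)$ as $D_1,\dots,D_m$, where $m\le n$, and put
\[
c(x)=\{k\mid V_x\cap D_k\ne\varnothing\}.
\]
Let $\rho(d,e)$ hold iff, for some $k\in d$ and $l\in e$, some point of $D_k$ sees a different point of $D_l$. In that case, by uniformity, every point of $D_k$ sees every point of $D_l$ other than itself. Since $V_x$ and $V_y$ are disjoint, \eqref{eq:colour} follows on $W_0$.
\end{proof}

The colour classes need not be admissible, but one representative of each colour gives us a partition that is.

\begin{lemma}\label{lem:tame}
$\bff$ is tame.
\end{lemma}

\begin{proof}
Choose a finite $M\subseteq W$ containing a world of each colour that occurs. Partition $W$ according to membership in $I$ and in the sets $\{m\}$, $R[m]$ and $R^{-1}[\{m\}]$ for $m\in M$. There are finitely many blocks, and they are admissible by Proposition \ref{prop:henkin}(a).

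If $x,x'$ lie in one block, then for every colour $d=c(m)$ with $m\in M$,
\[
\rho(c(x),d)\iff\rho(c(x'),d)
\qquad\text{and}\qquad
\rho(d,c(x))\iff\rho(d,c(x')).
\]
This is trivial if $x=x'$. Otherwise neither world is $m$, and by \eqref{eq:colour} it says that $x$ and $x'$ agree on membership in $R^{-1}[\{m\}]$ and in $R[m]$.

Now let $x',y'$ lie in the blocks of $x,y$ respectively. If $x\ne y$ and $x'\ne y'$, then
\[
xRy\iff\rho(c(x),c(y))\iff\rho(c(x'),c(y))\iff\rho(c(x'),c(y'))\iff x'Ry'.
\]
Also $xRx$ iff $x'Rx'$, since $x$ and $x'$ agree on membership in $I$. So the partition is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The frame $\bff$ is tame, validates $\Lambda$ and satisfies $\Sigma$. Apply Proposition \ref{prop:kripke}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For soundness, the formulas valid on a Kripke frame form an \npqml\ containing $\Bc$. Let $N$ be the set of worlds within $n$ steps of the world of evaluation. In $\At^n$, if $q$ denotes a set $X$ that meets $N$, take for $p$ a singleton contained in $X\cap N$. In $\ttr^n$, if $p$ denotes $X$, take $R[X\cap N]$ for $q$. So both axioms are valid on all Kripke frames.

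For completeness, the Sahlqvist completeness theorem (\cite{Sahlqvist}; \cite[Theorem 4.42]{BRV}) says that every quantifier-free formula valid on $\KFr(\Theta)$ lies in the least normal modal logic containing $\Theta$. That logic is contained in $\Lambda=\mathsf K_\Pi\Theta\Bc\At^n\ttr^n$. So Theorem \ref{thm:general} applies with $\sfc=\KFr(\Theta)$, and the frames it provides validate $\Theta$.
\end{proof}

Theorem \ref{thm:general} also applies to every \npqml\ extending this $\Lambda$, so each such extension is strongly complete for its own Kripke frames. It further removes the persistence hypothesis from the corollary that follows the main theorem in \cite{DL}, leaving an exact criterion.

\begin{corollary}
Let $\Theta\subseteq\mathcal L$ be any set such that $\KFr(\Theta)$ has diversity at most $n$. Then $\mathsf K_\Pi\Theta\Bc\At^n\ttr^n$ is strongly complete for $\KFr(\Theta)$ iff it contains every quantifier-free formula valid on $\KFr(\Theta)$.
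\end{corollary}

\begin{proof}
Necessity is immediate. Sufficiency is Theorem \ref{thm:general} with $\sfc=\KFr(\Theta)$.
\end{proof}

Finally, the index $n$ in the axioms served only to bound distances from a root, and any finite bound on diversity gives finitely many colours. The two bounds may therefore be different. Euclidean frames have diversity $3$ and distances at most $2$, so the same proof yields their axiomatization $\mathsf K_\Pi\mathtt 5\Bc\At^2\ttr^2$ from \cite{DL}.

\section{Conclusion}\label{sec:conclusion}

Under finite diversity, and given $\Bc$, $\At^n$ and $\ttr^n$, Kripke completeness for the quantified language reduces to Kripke completeness for the quantifier-free language. The quantifier-free theorems force the world propositions into a finite pattern, and the symmetries of that pattern allow the passage from admissible sets to all sets. Unlike the quantifier elimination of \cite{DL}, the argument produces no normal forms.

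Ding and Li ask what happens if finite diversity is required only at each finite depth. Section \ref{sec:symmetry} assumes nothing about the logic, so it may be of use for truncated frames. The construction in Section \ref{sec:henkin} would have to change, since no single operator $\sfa$ would reach every world.

\end{document}
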